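# The approximation thresholds of Flood-It, shortest common supersequence and longest common subsequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well the flood-filling game can be played in polynomial time. For every fixed number $c\ge3$ of colours and every $\varepsilon>0$, both the fixed and the free game have a deterministic $(c/2+\varepsilon)$-approximation on all connected graphs. Both are NP-hard to approximate within $c/2-\varepsilon$, even on subdivided stars and on square boards. The same reduction settles two classical string problems. Over every fixed alphabet of size $q\ge2$, the shortest common supersequence and the longest common subsequence of a set of words are NP-hard to approximate within $q-\varepsilon$. So the trivial algorithms for both problems are optimal.

## 1. Introduction

Flood-It is played on a connected graph whose vertices have colours from a set of size $c$. A move chooses a vertex and changes the colour of its monochromatic component. The aim is to make the graph monochromatic in as few moves as possible. In the *fixed* game every move is played at a given root. In the *free* game moves may be played anywhere.

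Write $x\preceq y$ if the word $x$ is a subsequence of the word $y$; we then say that $y$ *contains* $x$. For a finite set $F$ of words, let $\operatorname{scs}(F)$ be the length of a shortest common supersequence (SCS), and $\operatorname{lcs}(F)$ the length of a longest common subsequence (LCS). The number of words is part of the input.

### Previous results

**Flood-It.** Clifford, Jalsenius, Montanaro and Sach [5] proved that both games are NP-hard on square boards for $c\ge3$. For the fixed game they gave a deterministic $(c-1)$-approximation and a randomised $2c/3$-approximation. To my knowledge these ratios have not been improved. They also excluded any constant ratio for unbounded $c$, unless P = NP. Belmonte et al. [1] showed that the fixed optimum is at most twice the free optimum.

More is known in special cases. The free game with two colours is solvable in polynomial time [5, 13, 15]. Meeks and Scott [16] proved that the free optimum of a graph is the minimum of the optima of its spanning trees. They deduced an exact algorithm for graphs with polynomially many connected subgraphs. Zhou [20] recently gave an approximation scheme for the free game on boards of fixed height with fixed $c$.

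**SCS and LCS.** Both problems are NP-hard over the binary alphabet [14, 18]. Over $q$ letters both have a trivial $q$-approximation. For SCS, repeat the whole alphabet as many times as the length of the longest input word. For LCS, take the longest common subsequence that uses only one letter.

Jiang and Li [12] excluded constant ratios over unbounded alphabets, unless P = NP, and conjectured that binary LCS is MAX SNP-hard. The record for fixed alphabets is mixed. The compendium [6] lists fixed-alphabet SCS as APX-complete; see also the technical report [3], which I have not been able to consult. Bhangale, Chakraborty and Kumar [2] describe the LCS conjecture as open, and prove hardness for alphabets of size $n^{o(1)}$ under the Exponential Time Hypothesis. In any case, APX-hardness excludes only ratios below some constant $1+\delta$.

### New results

**Theorem 1.** Fix $c\ge3$ and $\varepsilon>0$. The following hold for both the fixed and the free game with $c$ colours.

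1. There is a deterministic polynomial-time $(c/2+\varepsilon)$-approximation algorithm on all connected graphs.
2. It is NP-hard to approximate the optimum within $c/2-\varepsilon$, even on subdivided stars, and even on square boards.

**Theorem 2.** Fix $q\ge2$ and $\varepsilon>0$. Given a set $F$ of words of a common length $n$ over $q$ letters, it is NP-hard to distinguish between the following cases.

- $\operatorname{scs}(F)\le(1+\varepsilon)n$ and $\operatorname{lcs}(F)\ge(1-\varepsilon)n$.
- $\operatorname{scs}(F)\ge(q-\varepsilon)n$ and $\operatorname{lcs}(F)\le(1/q+\varepsilon)n$.

Consequently, unless P = NP, neither problem has a polynomial-time approximation with a constant ratio below $q$.

All reductions are deterministic. Apart from standard probabilistic tools, the proofs use only two published theorems.

**Gap 3-colouring** (Petrank [17]). There is $\kappa>0$ such that it is NP-hard to distinguish 3-colourable graphs (*Yes-instances*) from graphs in which every 3-colouring of the vertices leaves at least a $\kappa$ fraction of the edges monochromatic (*No-instances*).

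**Parallel repetition** (Raz [19]). For all $\gamma>0$ and $A$ there is $\gamma'>0$ with the following property. If a two-player one-round game has answer sets of size at most $A$ and value at most $1-\gamma$, then its $t$-fold parallel repetition has value at most $(1-\gamma')^t$.

### Outline

All words in the hard instance are sparse perturbations of one periodic word. A solution can beat the trivial algorithm only while it stays synchronised with the input words, and a perturbation that it has not provided for breaks the synchrony.

In the Yes case, the words can be shifted against one another so that their perturbations all fall in one small set. In the No case, almost every word has a perturbation in any given set of positive density, however it is shifted. A pigeonhole argument over scales shows that no solution can afford to keep resynchronising the words. This argument, in Section 3, is the main new step.

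Section 2 constructs the perturbation sets. Sections 4 and 5 pass to a fixed alphabet and prove the hardness results. Section 6 gives the algorithm.

Several ingredients adapt known ideas. The use of colour permutations comes from the zero-knowledge proof for 3-colouring [10]; Feige and Kilian [8] used zero-knowledge ideas for inapproximability. Section 2 also uses erased questions as in [9], and a gadget in the style of set-cover reductions [7]. Section 4 uses the words of Bukh and Ma [4], whose list-decoding properties were developed by Guruswami, Haeupler and Shahrasbi [11]. The passage from words to boards follows [5].

## 2. A symmetric set system

**Proposition 3.** For all $\delta,\rho\in(0,1)$ and every integer $d\ge2$ there is an integer $t$ with the following property. Let $H=S_3^t$. From a graph $G$ one can compute in polynomial time a set $\Omega=\{0,\dots,m-1\}$ with $m\ge2$, an index set $\mathcal E$, and sets $S_{e,g}\subseteq\Omega$ for $e\in\mathcal E$ and $g\in H$, such that:

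- **Yes.** If $G$ is a Yes-instance, there are sets $U_g\subseteq\Omega$ of size $m/d$ and elements $a_e\in H$ with $S_{e,g}\subseteq U_{ga_e}$ for all $e$ and $g$.
- **No.** If $G$ is a No-instance and $X\subseteq\Omega$ has $|X|\ge\delta m$, then at most a $\rho$ fraction of the $e\in\mathcal E$ have some $g\in H$ with $S_{e,g}\cap X=\emptyset$.

*Proof.* Orient the edges of $G=(V,E)$ arbitrarily. Put $\mathcal E=E^t$ and $D=\lceil 8/(\rho\delta^2)\rceil$. We choose $t$ at the end.

Choose $e\in\mathcal E$ uniformly. Independently for each $i$, let $y_i$ be a uniformly random end of $e_i$. Let $z_i=y_i$ with probability $1/D$, and $z_i=\bot$ otherwise. Write $e\sim z$ if the pair $(e,z)$ has positive probability.

Let $\Sigma_z=\{1,2,3\}^{\{i:z_i\ne\bot\}}$. For $e\sim z$ and $g\in H$, define $\pi_{e,z}(g)\in\Sigma_z$ as follows. Its $i$th coordinate is $g_i(1)$ if $z_i$ is the tail of $e_i$, and $g_i(2)$ if $z_i$ is the head.

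Given $z$, choose $Z\subseteq\Sigma_z$ by including each element independently with probability $1/d$. In the resulting probability space of pairs $(z,Z)$, define
$$S_{e,g}=\{(z,Z):e\sim z,\ \pi_{e,z}(g)\in Z\}.$$

Every point has probability a multiple of $1/m$, where $m=(2D|E|)^t d^{3^t}$. We obtain $\Omega$ by replacing each point of probability $i/m$ by $i$ copies. A subset of $\Omega$ of size at least $\delta m$ projects to a set of measure at least $\delta$, and the projection meets the same sets $S_{e,g}$. So it suffices to prove both assertions in the probability space.

**Yes.** Let $\chi$ be a proper 3-colouring. The set
$$U_g=\{(z,Z):(g_i(\chi(z_i)))_{i:z_i\ne\bot}\in Z\}$$
has measure $1/d$. Let $b_e\in H$ be the element whose $i$th coordinate sends $1$ and $2$ to the colours of the tail and head of $e_i$, respectively. Then $S_{e,gb_e}\subseteq U_g$ for all $g$. Take $a_e=b_e^{-1}$.

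**No.** Let $X$ have measure at least $\delta$. Call $z$ *heavy* if $\Pr[X\mid z]\ge\delta/2$. Then $z$ is heavy with probability at least $\delta/2$.

Let $L_z$ consist of the elements of $\Sigma_z$ that lie in no $Z$ with $(z,Z)\in X$. Since $\Pr[X\mid z]\le(1-1/d)^{|L_z|}$, every heavy $z$ satisfies
$$|L_z|\le L:=d\ln(2/\delta).$$

Put $f(e)=\Pr[z\text{ is heavy}\mid e]$. We claim that $\operatorname{Var}f\le1/(4D)$. Let $\theta$ be a function of $y$ with mean zero, and let $\theta=\sum_{A\ne\emptyset}\theta_A$ be its orthogonal (Efron–Stein) decomposition. Conditioning on $z$ keeps exactly the terms for which no coordinate of $A$ is erased. Hence
$$\mathbb E\big[\mathbb E[\theta\mid z]^2\big]=\sum_{A\ne\emptyset}D^{-|A|}\,\mathbb E[\theta_A^2]\le\mathbb E[\theta^2]/D.$$
The adjoint operator takes a function of $z$ to its conditional expectation given $y$, so it too divides variances by at least $D$. Thus $\Pr[z\text{ is heavy}\mid y]$ has variance at most $1/(4D)$. Its conditional expectation given $e$ is $f$, which proves the claim.

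By Chebyshev's inequality,
$$\Pr[f(e)<\delta/4]\le 4/(D\delta^2)\le\rho/2.$$

Now consider the following game. One player receives $e$ and answers $g\in H$. The other receives $z$ and answers an element of $\Sigma_z$. They win if the second answer is $\pi_{e,z}(g)$. This is the $t$-fold repetition of the game with $t=1$.

When $t=1$, a strategy for the second player is a 3-colouring of $G$, while the first player always gives the two ends of an edge different colours. So that game has value at most $1-\kappa/(2D)$. By parallel repetition we can fix $t$, independently of $G$, so that the repeated game has value less than $\rho\delta/(8L)$.

Suppose that more than a $\rho$ fraction of the $e$ have an element $g(e)$ with $S_{e,g(e)}\cap X=\emptyset$. For these $e$ we have $\pi_{e,z}(g(e))\in L_z$ whenever $e\sim z$. At least a $\rho/2$ fraction of all $e$ have this property and also satisfy $f(e)\ge\delta/4$. Let the first player answer $g(e)$ when it exists, and let the second answer a random element of $L_z$ when that set is nonempty. They win with probability at least $(\rho/2)(\delta/4)/L$, a contradiction. ∎

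## 3. The main reduction

We first work over a large alphabet $\Gamma$, whose letters will later be replaced by codewords. The next definition describes how a pointer moves through a candidate solution as the codewords are read.

**Definition.** Let $K\ge2$ and $v\ne0$ be integers. A *$K$-reader with drift $v$* is a family of nondecreasing maps $\varphi_a:\mathbb Z\to\mathbb Z$, indexed by $a\in\Gamma$, such that for every $x\in\mathbb Z$:

- **(R1)** $\varphi_a(x)\ge x+v$ for all $a$, with strict inequality for at most $K$ letters $a$;
- **(R2)** $1/K\le(\varphi_a(x)-x)/v\le K$ for all $a$.

For $w=w_1\cdots w_n$ put $\varphi_w=\varphi_{w_n}\circ\dots\circ\varphi_{w_1}$. The drift will be negative for SCS and positive for LCS.

**Theorem 4.** Fix an integer $K\ge2$ and $\eta\in(0,1)$. From a graph $G$ one can compute in polynomial time an alphabet $\Gamma$ and a set $F\subseteq\Gamma^n$ such that:

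- **Yes.** If $G$ is a Yes-instance, then $\operatorname{scs}(F)\le(1+\eta)n$ and $\operatorname{lcs}(F)\ge(1-\eta)n$.
- **No.** If $G$ is a No-instance, then for every $K$-reader, with any drift $v$, some $w\in F$ satisfies $\varphi_w(0)\le nv+\eta n|v|$.

### 3.1 An almost invariant word

For a word $\mathbf g$ over a group, let $\mathbf ga$ be the word obtained by multiplying every letter on the right by the group element $a$. Powers of words denote concatenation.

**Lemma 5.** For every $t$ and $\xi>0$ there are nonempty words $\mathbf g^-,\mathbf g,\mathbf g^+$ over $S_3^t$ such that $|\mathbf g^+|\le(1+\xi)|\mathbf g^-|$ and
$$\mathbf g^-\preceq\mathbf ga\preceq\mathbf g^+\qquad\text{for all }a\in S_3^t.$$

*Proof.* First let $t=1$. Take a 3-cycle $\sigma$ and a transposition $\tau$, and consider the three-letter words $A=(1,\sigma,\sigma^2)$ and $B=(\tau,\sigma\tau,\sigma^2\tau)$. For $N\ge2$ put
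$$\mathbf g=(A^NB^N)^N,\qquad \mathbf g^\pm=(A^{N\pm1}B^{N\pm1})^{N\pm1}.$$

If $a$ is even, then $Aa$ and $Ba$ are cyclic rotations of $A$ and $B$, respectively. If $a$ is odd, they are rotations of $B$ and $A$, respectively. Any rotation $W'$ of a word $W$ satisfies $W^{N-1}\preceq(W')^N\preceq W^{N+1}$. Applying this to the inner powers and then to the outer power gives $\mathbf g^-\preceq\mathbf ga\preceq\mathbf g^+$.

For words $x$ and $y$, let $x\otimes y$ list the pairs $(x_i,y_j)$ in lexicographic order of $(i,j)$. This operation preserves $\preceq$ in each argument, and $(x\otimes y)(a,b)=xa\otimes yb$. For general $t$, take the $t$-fold $\otimes$-powers of the three words above. The ratio of lengths is $((N+1)/(N-1))^{2t}$, which tends to $1$ as $N\to\infty$. ∎

### 3.2 Construction

Set
$$k=\lceil16K^4/\eta\rceil,\qquad \rho=\frac{\eta}{8K^4},\qquad \delta=\frac{\eta}{16K},\qquad d=\lceil4k/\eta\rceil.$$
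Apply Proposition 3 with these parameters. Then apply Lemma 5 with $\xi=\eta/4$, and write $\mathbf g=g_1\cdots g_R$ with each $g_r\in H$.

Put $P=m^k$. Write each *position* $p\in\{0,\dots,P-1\}$ in base $m$ as $p=\sum_{j=1}^k p_jm^{j-1}$, with digits $p_j\in\Omega$. The alphabet is
$$\Gamma=\{0,\dots,P-1\}\times\{0,\dots,k\}.$$

For $S\subseteq\Omega$ and $1\le j\le k$, let $W_j(S)$ be the word of length $P$ whose letter at position $p$ is $(p,j)$ if $p_j\in S$, and $(p,0)$ otherwise. The set $F$ consists of the words
$$w_{e,j}=W_j(S_{e,g_1})\,W_j(S_{e,g_2})\cdots W_j(S_{e,g_R})\qquad(e\in\mathcal E,\ 1\le j\le k).$$
We call the $R$ factors the *periods* of the word. Every word has length $n=RP$. Since $k$ and $R$ are constants, the construction takes polynomial time.

### 3.3 The Yes case

For $U\subseteq\Omega$ define two words by going through the positions $p$ in order.

- $W^+(U)$ has, for each $p$, the letter $(p,0)$ followed by all letters $(p,j)$ with $p_j\in U$.
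- $W^-(U)$ has the letter $(p,0)$ for each $p$ with no digit in $U$.

If $S\subseteq U$, then $W^-(U)\preceq W_j(S)\preceq W^+(U)$ for all $j$. If $|U|=m/d$, then $|W^+(U)|\le(1+\eta/4)P$ and $|W^-(U)|\ge(1-\eta/4)P$.

Form $T^\pm$ by replacing each letter $g$ of $\mathbf g^\pm$ by $W^\pm(U_g)$. We have $S_{e,g_r}\subseteq U_{g_ra_e}$ and $\mathbf g^-\preceq\mathbf ga_e\preceq\mathbf g^+$. Hence $T^-\preceq w_{e,j}\preceq T^+$ for all $e$ and $j$. Finally,
$$|T^+|\le(1+\eta/4)^2n\le(1+\eta)n,\qquad |T^-|\ge\frac{1-\eta/4}{1+\eta/4}\,n\ge(1-\eta)n.$$

### 3.4 The No case

Fix a $K$-reader with drift $v$, and put $s=|v|$. A word is read by a pointer that starts at $0$ and moves from $x$ to $\varphi_a(x)$ on the letter $a$. The *gain* of this step is $\varphi_a(x)-x-v$, which lies in $[0,Ks]$. We must find a word in $F$ whose total gain is at most $\eta ns$.

**Step 1: levels.** Suppose that $p$ letters of the current period have been read and the pointer is at $x$. Define its *height* to be $x-pv$. Within a period, each step increases the height by its gain. A step *crosses the level* $h\in\mathbb Z$ if the height is at most $h$ before it and greater than $h$ after it. Thus the gain of a step is the number of levels it crosses.

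Call a triple $(h,p,i)$ *fast* if $y=h+pv$ satisfies
$$|y|<Kns\qquad\text{and}\qquad\varphi_{(p,i)}(y)>y+v.$$
This definition does not depend on the word being read. By (R1), the number of fast triples is at most
$$M:=2K^2ns.$$

*Claim A. If a step reading the letter $(p,i)$ crosses the level $h$, then $(h,p,i)$ is fast.*

Let the step move the pointer from $x$ to $x'$. Crossing $h$ means that $x\le y<x'-v$, where $y=h+pv$. Monotonicity gives $\varphi_{(p,i)}(y)\ge x'>y+v$. Also $|x|\le K(n-1)s$ and $0\le y-x<Ks$, so $|y|<Kns$.

*Claim B. A given word crosses a given level in at most $K^2$ of its periods.*

Let $x_r$ be the pointer at the start of period $r$. By (R2), the sequence $(x_r)$ is monotone, with gaps at least $Ps/K$. Period $r$ can cross $h$ only if $x_r\in(h-KPs,h]$. This interval contains at most $K^2$ of the points $x_r$.

**Step 2: choosing a scale.** For $0\le j\le k$, a *$j$-window* is a set of $m^j$ consecutive positions obtained by fixing the digits $p_{j+1},\dots,p_k$. Let $N_j$ be the number of pairs $(h,I)$ such that $I$ is a $j$-window and $(h,p,0)$ is fast for some $p\in I$. Let $M_i$ be the number of fast triples with last coordinate $i$. Then $M_0=N_0\ge N_1\ge\dots\ge N_k$.

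For $j\ge1$ and a $j$-window $I$, call the pair $(h,I)$ *irregular* if at least one of the following holds:

- $(h,p,j)$ is fast for some $p\in I$;
- $(h,p,0)$ and $(h,p',0)$ are fast for some $p,p'\in I$ with $p_j\ne p'_j$.

Otherwise call the pair *regular*. There are at most $M_j$ pairs of the first kind. There are at most $N_{j-1}-N_j$ of the second kind, since each contributes at least two to $N_{j-1}$ and only one to $N_j$. Moreover,
$$\sum_{j=1}^k(M_j+N_{j-1}-N_j)\le\sum_{i=0}^kM_i\le M.$$
So we can fix a scale $j$ with at most $M/k$ irregular pairs. From now on, windows are $j$-windows. We read $w_{e,j}$ for a uniformly random $e\in\mathcal E$.

**Step 3: cells.** Partition the levels into *bands* of
$$B=\lceil\eta m^js/8\rceil$$
consecutive integers. A *cell* is a pair $(J,I)$ consisting of a band and a window. A period *traverses* this cell if it crosses every level of $J$ at a position in $I$. Let $Q(e)$ be the number of cells traversed by at least one period of $w_{e,j}$.

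The levels crossed in one window of one period form an interval. All but at most $2(B-1)$ of them lie in bands contained in that interval. There are $n/m^j$ pairs consisting of a period and a window. By Claim B, each cell is traversed by at most $K^2$ periods. Therefore
$$\text{total gain of }w_{e,j}\ \le\ K^2B\,Q(e)+2(B-1)\frac{n}{m^j}\ \le\ K^2B\,Q(e)+\frac{\eta ns}{4}.\tag{1}$$

Call a cell $(J,I)$ *full* if for every $h\in J$ there is a fast triple $(h,p,i)$ with $p\in I$. There are at most $M/B$ full cells, and by Claim A only full cells can be traversed.

Call a cell $(J,I)$ *bad* if $(h,I)$ is irregular for at least $B/2$ levels $h\in J$. There are at most $2M/(kB)$ bad cells.

*Claim C. A cell that is not bad is traversed with probability at most $\rho$.*

For such a cell $(J,I)$ define
$$X=\{p_j:\ p\in I,\ h\in J,\ (h,I)\text{ is regular},\ (h,p,0)\text{ is fast}\}\subseteq\Omega.$$
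The set $X$ does not depend on $e$.

Suppose that period $r$ of $w_{e,j}$ traverses the cell. Let $h\in J$ be such that $(h,I)$ is regular, and let $p(h)\in I$ be the position at which $h$ is crossed. By Claim A and regularity, the letter there is $(p(h),0)$ and not $(p(h),j)$. Hence $p(h)_j\notin S_{e,g_r}$.

By regularity again, every fast triple $(h,p,0)$ with $p\in I$ has $p_j=p(h)_j$. So $X$ is exactly the set of these digits $p(h)_j$, and
$$X\cap S_{e,g_r}=\emptyset.$$

More than $B/2$ levels $h\in J$ give regular pairs. Each value of the $j$th digit accounts for $m^{j-1}$ positions of $I$, and each step crosses at most $Ks$ levels. Thus $|X|\,m^{j-1}Ks\ge B/2$, which gives $|X|\ge\eta m/(16K)=\delta m$.

We have shown that if $|X|<\delta m$, the cell is never traversed. If $|X|\ge\delta m$, it is traversed only when some $S_{e,g}$ misses $X$. By Proposition 3 this has probability at most $\rho$, which proves Claim C.

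**Step 4: conclusion.** Counting the bad cells and the other full cells separately gives
$$\mathbb E\,Q(e)\le(2/k+\rho)M/B.$$
By (1), the expected total gain is at most
$$2K^4(2/k+\rho)\,ns+\eta ns/4\le 3\eta ns/4.$$
So some word has total gain at most $\eta ns$. This proves Theorem 4. ∎

## 4. Codes

We need codes whose list size is independent of the number of codewords. The alphabet is $\{0,\dots,q-1\}$. A word is *proper* if no two consecutive letters are equal.

There are two cases. In the *unrestricted case*, $q\ge2$ and $\beta=q$. In the *proper case*, $q\ge3$ and $\beta=q/2$.

**Lemma 6.** Fix $q$, one of the two cases, and a rational $\xi\in(0,1/10)$. There is an integer $K\ge q$ such that, for every $N\ge2$, one can compute in time polynomial in $N$ words $C_1,\dots,C_N$ of a common length $\ell\ge1/\xi$ with the following properties.

- **(a)** Every word of length $s^+=\lfloor(\beta-2\xi)\ell\rfloor$ contains $C_a$ for at most $K$ indices $a$.
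- **(b)** In the unrestricted case, every word of length $s^-=\lceil(1/q+2\xi)\ell\rceil$ is contained in $C_a$ for at most $K$ indices $a$.
- **(c)** In the proper case, each $C_a$ is proper, starts with a nonzero letter and ends with $0$.

*Proof.* Let $z$ be an infinite word in which every letter occurs infinitely often. For a finite word $x$, let $\operatorname{up}(z,x)$ be the length of the shortest prefix of $z$ containing $x$. Let $\operatorname{down}(z,x)$ be the length of the longest prefix of $z$ contained in $x$.

**Seeds.** We first find a constant $b\ge1/\xi$ and a random word $x$ of length $b$, called a *seed*, such that for every $z$,
$$\mathbb E\min\{\operatorname{up}(z,x),qb\}\ge(\beta-\xi)b.\tag{2}$$
In the unrestricted case we also require
$$\mathbb E\operatorname{down}(z,x)\le(1/q+\xi)b.\tag{3}$$

*Unrestricted case.* Take a large integer $A$ and put $b=qA^A$. Choose $x$ uniformly from the $A$ words
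$$\big(0^f1^f\cdots(q-1)^f\big)^{b/(qf)},\qquad f\in\{A,A^2,\dots,A^A\}.$$

Consider two of these words, with run lengths $f<f'$. A common subsequence splits into $b/f'$ constant pieces, one for each run of the second word. These pieces lie in disjoint intervals of the first word, and an interval of length $y$ there has at most $y/q+f$ copies of any letter. So the common subsequence has length at most $\alpha b$, where $\alpha=1/q+1/A$.

It follows that $\operatorname{down}(z,x)>\alpha b$ for at most one seed. This gives (3) for large $A$.

Next, suppose that a prefix of $z$ of length $y$ contains $i$ seeds. Their embeddings are $i$ sets of $b$ positions, with pairwise intersections of size at most $\alpha b$. Cauchy–Schwarz gives $(ib)^2\le y(ib+i^2\alpha b)$. Hence the $i$th smallest value of $\operatorname{up}(z,x)$ is at least $b/(\alpha+1/i)$, a bound that is less than $qb$. The left side of (2) is therefore at least
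$$\frac bA\sum_{i=1}^A\frac1{1/q+1/A+1/i}.$$
This is $(q-o(1))b$ as $A\to\infty$, so (2) holds for large $A$.

*Proper case.* Put $x_0=0$; this letter is not part of the seed. For $1\le i\le b-2$, choose $x_i$ uniformly among the letters different from $x_{i-1}$. Let $x_{b-1}$ be the least letter outside $\{0,x_{b-2}\}$, and let $x_b=0$.

Embed $x$ greedily in $z$. At each of the first $b-2$ steps, the $q-1$ possible letters have distinct positive waiting times. Even after these times are capped at $q$, their mean is at least $q/2$. So the left side of (2) is at least $(b-2)q/2$, which suffices for large $b$. Every concatenation of these seeds satisfies (c).

**Concatenation.** Let $C$ be a concatenation of $r$ independent seeds, so that $\ell=rb$. A *test* is a word of length $s^+$, which *accepts* $C$ if it contains $C$. In the unrestricted case we also use each word of length $s^-$ as a test, which accepts $C$ if it is contained in $C$.

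Extend a test of the first kind to an infinite word $z$, and embed the seeds greedily one after another. Let $X_i$ be the number of letters of $z$ consumed by the $i$th seed, capped at $qb$. By (2), its conditional mean given the earlier seeds is at least $(\beta-\xi)b$. Acceptance implies $\sum X_i\le(\beta-2\xi)rb$. By Azuma's inequality this has probability at most $\exp(-\xi^2r/(2q^2))$.

The same bound holds for a test of the second kind. Here we use (3) and the successive values of $\operatorname{down}$, whose sum must be at least $s^-$ for acceptance.

Take $r=\lceil4q^2\xi^{-2}\ln N\rceil$. Then each test accepts $C$ with probability at most $N^{-2}$, and $\ell=O(\log N)$.

**Selection.** Choose $C_1,\dots,C_N$ one at a time. The *load* of a test is the number of words chosen so far that it accepts, counted with multiplicity. Put
$$\Phi=\sum_{\text{tests}}N^{\text{load}}.$$
Initially $\Phi\le2q^{q\ell}$. Adding a random $C$ multiplies $\Phi$ by at most $1+1/N$ in expectation. There are polynomially many tests and polynomially many possible words $C$, so exhaustive search finds a choice that does at least this well.

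At the end $\Phi\le6q^{q\ell}$. Every load is then at most $\ln(6q^{q\ell})/\ln N$, which is bounded independently of $N$. ∎

## 5. Proofs of the hardness results

Fix $q$, $\xi$ and one of the two cases, and take $K$ from Lemma 6. Apply Theorem 4 with this $K$ and with $\eta=\xi$, obtaining $F\subseteq\Gamma^n$. Now apply Lemma 6 with $N=|\Gamma|$. Replace each letter $a$ by its codeword $C_a$. This turns each $w\in F$ into a word $C(w)$ of length $n\ell$. Let $F'=\{C(w):w\in F\}$. Note that
$$\ell/q\le s^-\le\ell\le s^+\le q\ell.$$

Substitution preserves $\preceq$. So for a Yes-instance,
$$\operatorname{scs}(F')\le(1+\xi)n\ell,\qquad\operatorname{lcs}(F')\ge(1-\xi)n\ell.\tag{4}$$

Now take a No-instance. Given a word $T$, place it at positions $1,\dots,|T|$ and extend it arbitrarily in both directions. Write $T(x,y]$ for the factor at positions $x+1,\dots,y$.

**Supersequences.** Let $T$ be a common supersequence of $F'$. Define
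$$\psi_a(x)=\min\big(\{x+s^+\}\cup\{y\ge x:C_a\preceq T(x,y]\}\big).$$
Each $\psi_a$ is nondecreasing and satisfies $x+\ell\le\psi_a(x)\le x+s^+$. By Lemma 6(a), for each $x$ the upper bound is attained for all but at most $K$ letters. Hence the maps $\varphi_a(x)=-\psi_a(-x)$ form a $K$-reader with drift $-s^+$.

By Theorem 4, some $w\in F$ has $\psi_w(0)\ge(1-\xi)ns^+$. Since $C(w)\preceq T$, there are $0=y_0\le\dots\le y_n\le|T|$ with $C_{w_i}\preceq T(y_{i-1},y_i]$ for all $i$. Monotonicity and induction give $\psi_w(0)\le y_n\le|T|$. Therefore
$$\operatorname{scs}(F')\ge(1-\xi)(\beta-3\xi)n\ell.\tag{5}$$

**Subsequences.** In the unrestricted case, let $T$ be a common subsequence of $F'$. Define
$$\varphi_a(x)=\max\big(\{x+s^-\}\cup\{y\ge x:T(x,y]\preceq C_a\}\big).$$
These maps are nondecreasing and satisfy $x+s^-\le\varphi_a(x)\le x+\ell$. By Lemma 6(b), they form a $K$-reader with drift $s^-$.

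By Theorem 4, some $w\in F$ has $\varphi_w(0)\le(1+\xi)ns^-$. Since $T\preceq C(w)$, there are $0=y_0\le\dots\le y_n=|T|$ with $T(y_{i-1},y_i]\preceq C_{w_i}$ for all $i$. Monotonicity and induction give $\varphi_w(0)\ge|T|$. Therefore
$$\operatorname{lcs}(F')\le(1+\xi)(1/q+3\xi)n\ell.\tag{6}$$

**Proof of Theorem 2.** Use (4), (5) and (6) in the unrestricted case, with $\xi$ small enough. ∎

**Proof of Theorem 1(2).** Use the proper case with $q=c$. All words of $F'$ are proper and start with a nonzero letter. By (4) and (5), for small enough $\xi$ it is NP-hard to approximate $\operatorname{scs}(F')$ within $c/2-\varepsilon$. Also $\operatorname{scs}(F')\le cn\ell$.

Build a subdivided star whose centre is the root and has colour $0$. For each word of $F'$, attach $cn\ell+1$ legs that spell this word outwards from the centre. Playing a common supersequence at the centre floods the tree. So both optima are at most $\operatorname{scs}(F')$.

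Conversely, take an optimal solution of the free game. It has at most $cn\ell$ moves, so each word has a leg in which no move is played. A vertex of that leg changes colour only while it belongs to the component of the centre. This component meets the leg in an initial segment. The segment grows only when the centre receives the colour of the next vertex, and it then grows by exactly one vertex, because the word is proper.

Thus the colours received by the centre form a common supersequence of $F'$. So both optima equal $\operatorname{scs}(F')$.

For boards, replace each leg by a square of side $2n\ell-1$ whose concentric rings spell the word from the outside inwards. Place these squares on a square board with background colour $0$, separated from each other and from the boundary. The root is the top left tile. Contracting monochromatic components gives exactly the tree above, and this contraction changes neither optimum. ∎

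## 6. The algorithm

We contract monochromatic components, so that the initial colouring is proper. The *word of a walk* lists the initial colours of its vertices, omitting the first vertex.

**Observation.** If $T$ contains the word of a walk from $v$ to $y$, then playing $T$ at $v$ puts $y$ in the component of $v$.

Indeed, when its letter is played, each successive vertex of the walk either is already in that component, or still has its initial colour and is absorbed. Letters that would not change the colour of $v$ are skipped.

### 6.1 Supersequences of proper words

**Lemma 7.** Fix $c\ge3$ and a rational $\varepsilon>0$. There is a constant $C$ with the following property. Given $N$ proper words of length at most $h$ over $c$ letters, one can compute in deterministic polynomial time a common supersequence of length at most
$$(c/2+\varepsilon)h+C(1+\ln N).$$

*Proof.* Put $\beta=c/2+\varepsilon$ and identify the alphabet with $\mathbb Z_c$. Extend each input word to an infinite proper word. For such a word $w$, let $p_w(T)$ be the length of its longest prefix contained in $T$.

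We build $T$ by appending blocks. Let $L$ be a large constant. A random block has length $t$ uniform in $\{1,\dots,L\}$. It equals $(1,2,\dots,t)$ or $(-1,-2,\dots,-t)$ modulo $c$, each with probability $1/2$.

Fix $T$ and $w$. Let $a_1a_2\cdots$ be the unmatched part of $w$, and let $\Delta$ be the increase in $p_w$ caused by the block. Let $F_i$ and $G_i$ be the lengths of the shortest prefixes of $(1,2,\dots)$ and $(-1,-2,\dots)$, respectively, that contain $a_1\cdots a_i$.

We have $F_1,G_1\le c$. Since $a_i\ne a_{i+1}$, the two cyclic distances from $a_i$ to $a_{i+1}$ sum to $c$. Hence $F_i+G_i\le c(i+1)$.

Now $\Pr[t\ge y]\ge(1-y/L)_+$, and the right side is a convex function of $y$. So
$$\mathbb E\Delta=\sum_{i\ge1}\frac{\Pr[t\ge F_i]+\Pr[t\ge G_i]}2\ \ge\ \sum_{i\ge1}\Big(1-\frac{c(i+1)}{2L}\Big)_+\ \ge\ \frac Lc-2.$$
Put $Y=t-\beta\Delta$. Then $|Y|\le\beta L$, and for large $L$,
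$$\mathbb EY\le\tfrac12+2\beta-\varepsilon L/c\le-1.$$
Fix $0<\lambda\le(\beta L)^{-2}$. The inequality $e^x\le1+x+x^2$ for $|x|\le1$ gives $\mathbb Ee^{\lambda Y}\le1$.

It follows that one of the $2L$ possible blocks does not increase
$$\Phi(T)=\sum_w\exp\big(\lambda(|T|-\beta p_w(T))\big).$$
Start from the empty word and always append such a block. Then $\Phi(T)\le N$ throughout, so $\beta p_w(T)\ge|T|-\lambda^{-1}\ln N$ for every $w$.

Stop as soon as $T$ contains all the input words. At that point $|T|\le\beta h+\lambda^{-1}\ln N+L$. All comparisons can be made exactly if we choose $\lambda$ so that $e^{\lambda/D}$ is rational, where $D$ is the denominator of $\beta$. ∎

### 6.2 From free moves to a single root

The next lemma extends the radius argument used for the two-colour game in [13, 15].

**Lemma 8.** Suppose that a properly coloured connected graph $G$ can be flooded with $m\ge1$ free moves. Then there are a vertex $v$ of eccentricity at most $m$, and at most $m$ proper words of length at most $m$, such that any common supersequence of these words floods $G$ when played at $v$.

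*Proof.* Let $h(y)$ be the number of moves that change the colour of $y$. We first prove, by induction on $m\ge0$, that some vertex $v$ satisfies
$$\operatorname{dist}(v,y)+h(y)\le m\qquad\text{for all }y.\tag{7}$$
If $m=0$, the graph has one vertex.

Otherwise, let the first move be played at $x$. It recolours only $x$, and joins $x$ to its neighbours of the new colour. Contract this component to a vertex $*$, obtaining a properly coloured graph $G'$. Write $y'$ for the image of $y$. Let $\operatorname{dist}'$ and $h'$ refer to $G'$ and the remaining $m-1$ moves.

We have $h(x)=h'(*)+1$. For $y\ne x$ we have $h(y)=h'(y')$ and $\operatorname{dist}(x,y)\le\operatorname{dist}'(*,y')+1$. So every $y$ satisfies
$$\operatorname{dist}(x,y)+h(y)\le\operatorname{dist}'(*,y')+h'(y')+1.\tag{8}$$

Let $u$ be the vertex of $G'$ given by induction. If $u=*$, take $v=x$ and use (8). Otherwise let $v$ be the vertex after $u$ on a shortest path from $u$ to $x$ in $G$. Then $\operatorname{dist}(v,x)\le\operatorname{dist}'(u,*)$. Given $y$, take a shortest path from $u$ to $y'$ in $G'$.

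- If it contains $*$, then (8) and the triangle inequality give $\operatorname{dist}(v,y)+h(y)\le\operatorname{dist}'(u,y')+h'(y')+1\le m$.
- If it avoids $*$, then it is also a path in $G$. So $\operatorname{dist}(v,y)\le1+\operatorname{dist}'(u,y')$ and $h(y)=h'(y')$, and the same bound follows.

This proves (7), and with it the bound on the eccentricity.

Call a vertex *played* if some move is played at it. The *history* of a vertex $x$ is the sequence of the $h(x)$ colours it receives. For each played vertex $x$, let $W_x$ be the word of a shortest path from $v$ to $x$, followed by the history of $x$. There are at most $m$ such words. They are proper, and by (7) they have length at most $m$.

By the Observation, it remains to show that every vertex $y$ can be reached from some played vertex $x$ by a walk whose word is contained in the history of $x$.

We maintain the following invariant during the game. If $y$ has already been played, or lies in a component with at least two vertices, then such a walk exists with $x$ in the current component of $y$, using only the history so far.

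Suppose that a move gives colour $a$ to a component $A$. Each vertex of $A$ has a walk as in the invariant; if $A$ is a single vertex, we use the trivial walk. Any other vertex $y$ to which the invariant newly applies was an unplayed singleton component adjacent to $A$, with initial colour $a$. Extend the walk of one of its neighbours in $A$ by the edge to $y$. The start of this walk lies in $A$ and has just received colour $a$, so the invariant is preserved.

At the end of the game the invariant applies to every vertex. ∎

### 6.3 Proof of Theorem 1(1)

Let $G$ have $n$ vertices. Take $C$ from Lemma 7, and put
$$\beta=c/2+\varepsilon,\qquad \Lambda=C(1+\ln n)/\varepsilon.$$
For a root $v$, consider two procedures.

- **A.** Apply Lemma 7 to the words of shortest paths from $v$, one path for each vertex. By the Observation, this gives a solution of length at most $\beta\operatorname{ecc}(v)+\varepsilon\Lambda$.
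- **B.** Try every colour sequence of length at most $(\beta+\varepsilon)\Lambda$ at $v$. There are $c^{O(\log n)}=n^{O(1)}$ of them.

**The fixed game.** Run both procedures at the root and keep the best solution. Let $m$ be the optimum. Since the colouring is proper, a move absorbs only neighbours of the root's component, so $\operatorname{ecc}(v)\le m$. If $m\ge\Lambda$, procedure A uses at most $(\beta+\varepsilon)m$ moves. If $m<\Lambda$, procedure B finds an optimal solution.

**The free game.** Choose a constant $m_0$ such that $C(1+\ln m)\le\varepsilon m$ for all $m>m_0$. Run A and B at every vertex, try all sequences of at most $m_0$ free moves, and keep the best solution.

Let $m$ be the optimum. If $m\le m_0$, we find an optimal solution. Otherwise take $v$ from Lemma 8.

- If $m\ge\Lambda$, procedure A at $v$ uses at most $(\beta+\varepsilon)m$ moves.
- If $m_0<m<\Lambda$, Lemmas 7 and 8 show that some solution played entirely at $v$ has length at most $\beta m+C(1+\ln m)\le(\beta+\varepsilon)m$. Procedure B finds a solution at least this short.

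In both games the ratio is at most $c/2+2\varepsilon$. Replacing $\varepsilon$ by $\varepsilon/2$ completes the proof. ∎

## References

1. R. Belmonte, M. Khosravian Ghadikolaei, M. Kiyomi, M. Lampis and Y. Otachi. How bad is the freedom to Flood-It? *J. Graph Algorithms Appl.* 23 (2019). arXiv:1804.08236.
2. A. Bhangale, D. Chakraborty and R. Kumar. Hardness of approximation of (multi-)LCS over small alphabet. *APPROX 2020*. arXiv:2006.13449.
3. P. Bonizzoni, M. Duella and G. Mauri. Approximation complexity of longest common subsequence and shortest common supersequence over fixed alphabet. Technical report, Università degli Studi di Milano, 1994.
4. B. Bukh and J. Ma. Longest common subsequences in sets of words. *SIAM J. Discrete Math.* 28 (2014).
5. R. Clifford, M. Jalsenius, A. Montanaro and B. Sach. The complexity of flood filling games. *Theory Comput. Syst.* 50 (2012), 72–92.
6. P. Crescenzi and V. Kann. *A compendium of NP optimization problems*, entry "Shortest Common Supersequence".
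7. U. Feige. A threshold of ln n for approximating set cover. *J. ACM* 45 (1998).
8. U. Feige and J. Kilian. Zero knowledge and the chromatic number. *J. Comput. Syst. Sci.* 57 (1998).
9. U. Feige and J. Kilian. Two-prover protocols—low error at affordable rates. *SIAM J. Comput.* 30 (2000).
10. O. Goldreich, S. Micali and A. Wigderson. Proofs that yield nothing but their validity or all languages in NP have zero-knowledge proof systems. *J. ACM* 38 (1991).
11. V. Guruswami, B. Haeupler and A. Shahrasbi. Optimally resilient codes for list-decoding from insertions and deletions. *STOC 2020*. arXiv:1909.10683.
12. T. Jiang and M. Li. On the approximation of shortest common supersequences and longest common subsequences. *SIAM J. Comput.* 24 (1995), 1122–1139.
13. A. Lagoutte. Jeux d'inondation dans les graphes. Technical report, ENS Lyon, 2010. HAL: hal-00509488.
14. D. Maier. The complexity of some problems on subsequences and supersequences. *J. ACM* 25 (1978).
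15. K. Meeks and A. Scott. The complexity of flood-filling games on graphs. *Discrete Appl. Math.* 160 (2012), 959–969.
16. K. Meeks and A. Scott. Spanning trees and the complexity of flood-filling games. arXiv:1203.2538, 2012.
17. E. Petrank. The hardness of approximation: gap location. *Comput. Complexity* 4 (1994).
18. K.-J. Räihä and E. Ukkonen. The shortest common supersequence problem over binary alphabet is NP-complete. *Theoret. Comput. Sci.* 16 (1981).
19. R. Raz. A parallel repetition theorem. *SIAM J. Comput.* 27 (1998).
20. Y. Zhou. Three-color Free-Flood-It on fixed-height grids is polynomial-time solvable. arXiv:2609.37118, 2026.
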